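\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}

\title[A direct proof of specialization]{A direct proof of the specialization theorem for motivic Hodge-Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of Sch\"urmann's formula relating the motivic Hodge-Chern class of a mixed Hodge module to that of its nearby cycles. The formula is read off from three short exact sequences. These are natural under a change of local embedding, so the argument runs directly on a singular space, with no resolution of singularities and no theorem on proper direct images. It also covers complex spaces which are not embedded in a manifold, and filtered $\D$-modules which satisfy only one of the conditions of strict specializability.
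\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an algebraic variety over a subfield $k$ of $\mathbb{C}$, and let $G_0(X)$ be its Grothendieck group of coherent sheaves. Brasselet, Sch\"urmann and Yokura \cite{BSY} attach to a mixed Hodge module $\M$ on $X$ (\cite{Sa1,Sa2,Sa4}) its \emph{motivic Hodge-Chern class}
\begin{equation}\label{MHC}
MHC_y(\M):=\sum_p\,[\gr^F_p\DR(\M)]\cdot(-y)^{-p}\ \in G_0(X)[y,y^{-1}].
\end{equation}
Here and below $[K]:=\sum_j(-1)^j[\HH^jK]$. The graded de Rham complexes are formed in local embeddings of $X$ into manifolds, and their cohomology sheaves glue to coherent sheaves on $X$.

Let $f$ be a function on $X$, with zero fiber $i:X_0\to X$. There is an exact \emph{nearby cycle functor} $\Psi^H_f$ from mixed Hodge modules on $X$ to those on $X_0$. Its shift $\Psi'^H_f:=\Psi^H_f[1]$ lifts Deligne's functor on constructible complexes. For coherent sheaves, the snake lemma gives a homomorphism
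\begin{equation}\label{gysin}
i^!:G_0(X)\to G_0(X_0),\qquad [\FF]\mapsto[\coker(f|\FF)]-[\ker(f|\FF)].
\end{equation}
This is the \emph{Gysin homomorphism} when $X_0$ is a hypersurface.

Verdier \cite{V2} showed that MacPherson's Chern class transformation turns nearby cycles into the homological Gysin map. For $MHC_y$ one has to expect an extra factor. Indeed, if $X$ is smooth and $f$ is a submersion, then $MHC_y(\mathbb{Q}^H_X)=\sum_p[\Omega^p_X]y^p$, and the trivial conormal bundle of $X_0$ contributes $1+y$ to the restriction of this class. The general result is due to Sch\"urmann \cite{Sch}.

\begin{thm}\label{main}
For every mixed Hodge module $\M$ on $X$ one has
\begin{equation}\label{formula}
i^!MHC_y(\M)=-(1+y)\cdot MHC_y(\Psi^H_f\M)=(1+y)\cdot MHC_y(\Psi'^H_f\M)
\end{equation}
in $G_0(X_0)[y,y^{-1}]$.
\end{thm}

\begin{rem}
Our proof applies equally to a holomorphic function on a reduced complex space $X$ with $X_0$ compact. This contains the analytic theorem of \cite{Sch}, where $X$ is assumed to be embedded in a manifold. In the analytic context we always shrink $X$ to a small neighborhood of $X_0$, which makes the sums in (\ref{MHC}) finite.
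\end{rem}

In the algebraic context, put $MH\tilde T_{y*}:=td_*\circ MHC_y$, where $td_*$ is the Todd class transformation. The Hirzebruch class $MHT_{y*}$ is obtained by multiplying the part of dimension $d$ by $(1+y)^{-d}$. The homological Gysin map of a principal divisor lowers $d$ by one and commutes with $td_*$ (\cite{V1}, \cite[Ch.~18]{Ful}). As in \cite{Sch}, this gives the following consequence.

\begin{cor}
If $X_0$ is everywhere of codimension one, then
\[
i^!MH\tilde T_{y*}=(1+y)\cdot MH\tilde T_{y*}\circ\Psi'^H_f
\quad\text{and}\quad
i^!MHT_{y*}=MHT_{y*}\circ\Psi'^H_f .
\]
\end{cor}

The proof of Theorem \ref{main} in \cite{Sch}, which is outlined in \cite{MS}, has two stages. On a manifold, the de Rham complex is replaced by a filtered quasi-isomorphic subcomplex, using the compatibility of $\partial_t$ with the Hodge filtration and the $V$-filtration. The unipotent vanishing cycles are then removed, and what remains is restricted to the hypersurface. The second stage reduces a singular $X$ to this case. It uses resolution of singularities, proper direct images of mixed Hodge modules, and their compatibility with both $MHC_y$ and $\Psi_f^H$.

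We need neither that filtered quasi-isomorphism, nor vanishing cycles, nor the reduction. Embed $X$ locally by the graph of $f$, and let $C_p$ be the $p$-th graded piece of the de Rham complex relative to the affine line. Then the whole calculation is
\begin{gather*}
[\gr^F_p\DR(\M)]=[C_p]-[C_{p-1}],\\
i^![C_p]=i^![V_{<0}C_p]=[V_{<0}C_p/V_{<-1}C_p]=[\gr^F_{p+1}\DR(\Psi_f^H\M)].
\end{gather*}
Section 2 proves these equalities for one embedding. Section 3 checks, by means of a Koszul complex, that the cohomology sheaves involved do not depend on the embedding, so that the same calculation takes place on $X$ itself. Besides the definitions and the additivity of $MHC_y$ and $\Psi_f^H$, we quote only three elementary lemmas of \cite{Sa1}. They are stated where they are needed.

Several ingredients come from earlier work. The relative de Rham complex and the use of multiplication by $t$ on $V_{<0}$ are taken from \cite{Sch}. The classical fact that $i^!$ factors through $G_0(X\setminus X_0)$ is pointed out in this setting by Maxim, Saito and Sch\"urmann \cite[2.4]{MSS1}, who also give another treatment of the specialization formula \cite[Prop.~3.3]{MSS1}. We have not been able to consult the proof of that proposition. It may overlap with the calculation for one embedding, for which we therefore claim no priority. Comparing embeddings through their product is a standard device (see \cite{Ha,Sa1}). Our point is that, applied to the filtered complex $(C_p,V)$, it makes any reduction to the embedded case unnecessary.

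\section{Specialization for filtered $\D$-modules}

Let $Y$ be an algebraic manifold over $k$ or a complex manifold, and let $A$ be the affine line with coordinate $t$. Let $(\M,F)$ be a coherent \emph{right} $\D$-module on $Z:=Y\times A$ with a good filtration, supported on a closed subspace $X$. Put $f:=t|X$. In this section $G_0(X)$ and $G_0(X_0)$ are formed with coherent $\OO_Z$-modules supported on $X$ and $X_0$. By d\'evissage this does not change $G_0(X_0)$, since $X_0$ is algebraic or compact.

With $\Theta_Z$ the tangent sheaf, $\gr^F_p\DR(\M)$ is the $\OO_Z$-linear Koszul complex with terms
\[
\gr^F_{p-j}\M\otimes{\textstyle\bigwedge^j}\Theta_Z\quad\text{in degree }-j .
\]
The class $MHC_y(\M,F)$ is defined by (\ref{MHC}). Let $V_0\D_Z\subset \D_Z$ be the subring generated by $\OO_Z$, $\D_Y$ and $t\partial_t$.

\begin{defi}
The module $\M$ is \emph{specializable} along $t=0$ if it has an exhaustive, increasing, discretely indexed filtration $V_\alpha=V_\alpha\M$ such that:
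\begin{enumerate}
\item[(v1)] each $V_\alpha$ is a locally finitely generated $V_0\D_Z$-submodule;
\item[(v2)] $V_\alpha\partial_t\subset V_{\alpha+1}$ and $V_\alpha t\subset V_{\alpha-1}$, the latter with equality for $\alpha<0$;
\item[(v3)] $t\partial_t-\alpha$ is nilpotent on $\gr^V_\alpha\M=V_\alpha/V_{<\alpha}$.
\end{enumerate}
Subquotients of $\M$ carry the filtration induced by $F$. The \emph{nearby cycles} of $(\M,F)$ are the filtered $\D_Y$-module $\Psi_t\M$ given by
\begin{equation}\label{psi}
F_{p+1}\Psi_t\M:=\bigoplus_{-1\le\alpha<0}F_p\,\gr^V_\alpha\M .
\end{equation}
\end{defi}

The indices lie in finitely many cosets of $\mathbb{Z}$. They are rational for Hodge modules, but complex indices, totally ordered as in \cite{Sch}, make no difference below. We use two standard facts \cite[Lemmes 3.1.2, 3.1.4]{Sa1}: \emph{the filtration $V$ is unique}, and \emph{$t$ is injective on $V_{<0}$}.

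Each $F_pV_\alpha=F_p\M\cap V_\alpha$ is $\OO_Z$-coherent. Indeed, by (v1) the sheaf $V_\alpha$ is locally an increasing union of coherent $\OO_Z$-modules, and an increasing chain of coherent subsheaves of $F_p\M$ is locally stationary. Moreover $V_\alpha=\M$ wherever $t$ is invertible, by (v2) and exhaustiveness.

\begin{defi}
A specializable $(\M,F)$ is \emph{strictly specializable} if:
\begin{enumerate}
\item[(s1)] $F$ induces a good filtration on $\gr^V_\alpha\M$ for $-1\le\alpha\le0$;
\item[(s2)] $(F_pV_\alpha)t=F_pV_{\alpha-1}$ for $\alpha<0$ and all $p$;
\item[(s3)] $(F_p\gr^V_\alpha\M)\partial_t=F_{p+1}\gr^V_{\alpha+1}\M$ for $\alpha>-1$ and all $p$.
\end{enumerate}
\end{defi}

\begin{rem}
Left modules $\mathcal{N}$ are used in \cite{Sch}. The passage to $\M=\omega_Z\otimes\mathcal{N}$, with $F_p\M=\omega_Z\otimes F_{p+\dim Z}\mathcal{N}$, preserves the filtered de Rham complex and the conditions above. Since $\dim Z=\dim Y+1$, it also accounts for the shift in (\ref{psi}).
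\end{rem}

\begin{thm}\label{Dthm}
Assume that $(\M,F)$ is specializable and that
\begin{equation}\tag{S}\label{S}
(F_pV_{<0})\,t=F_pV_{<-1}\quad\text{for all }p .
\end{equation}
Then for all $p$ one has in $G_0(X_0)$
\begin{equation}\label{coeff}
i^![\gr^F_p\DR(\M)]=[\gr^F_{p+1}\DR(\Psi_t\M)]-[\gr^F_p\DR(\Psi_t\M)].
\end{equation}
In particular, if $(\M,F)$ is strictly specializable, then
\[
i^!MHC_y(\M,F)=-(1+y)\cdot MHC_y(\Psi_t\M,F).
\]
\end{thm}

We record two immediate consequences of (\ref{gysin}).

\begin{lem}\label{K}
\begin{enumerate}
\item If a coherent sheaf $\FF$ is supported on $X_0$, then $i^![\FF]=0$.
\item For a bounded exact sequence of coherent sheaves
\[
\cdots\to\FF^j\xrightarrow{\ f\ }\FF^j\to\QQ^j\to\FF^{j+1}\xrightarrow{\ f\ }\cdots
\]
one has $i^!\sum_j(-1)^j[\FF^j]=\sum_j(-1)^j[\QQ^j]$ in $G_0(X_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), all terms of the exact sequence $0\to\ker f\to\FF\to\FF\to\coker f\to0$ are supported on $X_0$. In (2), $[\QQ^j]=[\coker(f|\FF^j)]+[\ker(f|\FF^{j+1})]$.
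\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}]
Let $C_p\subset\gr^F_p\DR(\M)$ be the subcomplex with terms $\gr^F_{p-j}\M\otimes_{\OO_Y}\bigwedge^j\Theta_Y$. The inclusions $\gr^FV_\alpha\subset\gr^F\M$ define subcomplexes $V_\alpha C_p$ with coherent terms. By (\ref{psi}) and $\gr^V\gr^F=\gr^F\gr^V$,
\begin{equation}\label{graded}
\bigoplus_{-1\le\alpha<0}\gr^V_\alpha C_p=\gr^F_{p+1}\DR(\Psi_t\M).
\end{equation}
We have three short exact sequences of complexes:
\begin{gather}
0\to C_p\to\gr^F_p\DR(\M)\to C_{p-1}[1]\to0,\tag{a}\label{a}\\
0\to V_{<0}C_p\to C_p\to C_p/V_{<0}C_p\to0,\tag{b}\label{b}\\
0\to V_{<0}C_p\xrightarrow{\ t\ }V_{<0}C_p\to V_{<0}C_p/V_{<-1}C_p\to0.\tag{c}\label{c}
\end{gather}
The quotient in (\ref{a}) consists of the terms $\gr^F_{p-j}\M\otimes(\partial_t\wedge\bigwedge^{j-1}\Theta_Y)$. Sequence (\ref{c}) is exact because $t:V_{<0}\to V_{<-1}$ is injective, hence a filtered isomorphism by (\ref{S}).

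The quotient in (\ref{b}) is supported on $X_0$. Apply Lemma \ref{K}(1) to (\ref{b}), then Lemma \ref{K}(2) to (\ref{c}), and finally use (\ref{graded}):
\[
i^![C_p]=i^![V_{<0}C_p]=[V_{<0}C_p/V_{<-1}C_p]=[\gr^F_{p+1}\DR(\Psi_t\M)].
\]
Since $[\gr^F_p\DR(\M)]=[C_p]-[C_{p-1}]$ by (\ref{a}), this proves (\ref{coeff}).

In the strictly specializable case, (s2) contains (\ref{S}), and (s1) ensures that $MHC_y(\Psi_t\M,F)$ is defined. Multiplying (\ref{coeff}) by $(-y)^{-p}$ and summing over $p$ gives the factor $-y-1$.
\end{proof}

\begin{rem}
For projective $X_0$, condition (\ref{S}) is also necessary for (\ref{coeff}). Put $E_p:=F_pV_{<-1}/(F_pV_{<0})t$. Without assuming (\ref{S}) one still has
\[
i^![F_p\M]=i^![F_pV_{<0}]=[F_pV_{<0}/(F_pV_{<0})t]=[F_{p+1}\Psi_t\M]+[E_p].
\]
Take the least $p$ with $E_p\ne0$, if there is one. Computed term by term, the two sides of (\ref{coeff}) then differ by $[E_p]$, and this class has a nonzero Hilbert polynomial.
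\end{rem}

\section{Specialization for mixed Hodge modules}

We now prove Theorem \ref{main} together with its analytic version.

\begin{thm}\label{general}
Let $f$ be a function on $X$, where either $X$ is an algebraic variety over $k$, or $X$ is a reduced complex space and $X_0$ is compact. Then (\ref{formula}) holds for every mixed Hodge module $\M$ on $X$.
\end{thm}

The proof of Theorem \ref{Dthm} used only long exact sequences of cohomology sheaves. So we only have to see that these sequences exist globally on $X$.

Recall the data underlying $\M$ (\cite[2.1.20]{Sa1}, \cite[\S1]{Sa3}). Each closed embedding of an open set $U\subset X$ into a manifold $Z$ gives a right $\D_Z$-module $\M_Z$ with a good filtration. It is supported on $U$, and we view it as a sheaf on $U$. By \cite[Lemme 3.2.6]{Sa1}, \emph{the sheaves $\gr^F_p\M_Z$ are $\OO_U$-modules}. Each map $g:Z\to Z'$ compatible with two embeddings of $U$ gives a filtered isomorphism
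\[
\M_Z\otimes_{\D_Z}g^*\D_{Z'}\simeq\M_{Z'},
\]
compatibly with composition and restriction. The map $\tau:\M_Z\to\M_{Z'}$, $m\mapsto m\otimes1$, is filtered and $\OO_{Z'}$-linear. In local coordinates on $Z'$ it satisfies the chain rule
\[
\tau(m\xi)=\sum_l\tau\bigl(m\cdot\xi(g_l)\bigr)\,\partial_l\qquad(\xi\in\Theta_Z).
\]
Hence $\tau$ and $\bigwedge dg$ define $\OO_U$-linear maps of complexes
\begin{equation}\label{transition}
\gr^F_p\DR(\M_Z)\to\gr^F_p\DR(\M_{Z'}),
\end{equation}
functorial in $g$. These are the maps by which the cohomology sheaves in (\ref{MHC}) are glued (compare \cite[1.2, 1.3]{MSS2}).

By a \emph{chart} we mean a closed embedding $\iota:U\to Y$ into an open subset $Y$ of an affine space. We use it to embed $U$ into $Z=Y\times A$ by $(\iota,f)$. Then $\M_Z$ is specializable along $t=0$, and $t$ acts as $f$ on $\gr^F\M_Z$. A \emph{morphism of charts} of $U$ is a map $e:Y\to Y'$ with $e\iota=\iota'$. For $g=e\times\id_A$, the map $\tau$ commutes with $t$ and $\partial_t$, and
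\begin{equation}\label{V}
V_\alpha\M_{Z'}=\tau(V_\alpha\M_Z)\cdot\D_{Y'} .
\end{equation}
This follows from the uniqueness of $V$. The right side is exhaustive and satisfies (v2) and (v3), because $\tau$ and $\D_{Y'}$ commute with $t$ and $\partial_t$. For (v1), choose $q$ locally so that $G:=F_qV_\alpha\M_Z$ generates $V_\alpha\M_Z$ over $V_0\D_Z$. By the chain rule, $\tau(G)$ generates the right side over $V_0\D_{Z'}$. And $G$ is locally finitely generated over $\OO_{Z'}$, being a finite extension of coherent $\OO_U$-modules.

By definition, the filtered $\D$-module underlying $\Psi^H_f\M$ for the embedding $U\cap X_0\subset Y$ is $\Psi_t\M_Z$, with transition maps induced by $\tau$.

Let $K_Y$ stand for one of the complexes
\[
\gr^F_p\DR(\M_Z),\quad C_p,\quad V_\alpha C_p,\quad C_p/V_\alpha C_p,\quad V_\beta C_p/V_\alpha C_p
\]
formed in the chart $Y$. The map $d(e\times\id_A)$ preserves the relative tangent sheaves and $\partial_t$. So by (\ref{V}), the map (\ref{transition}) induces $K_Y\to K_{Y'}$, compatibly with all maps in (\ref{a}), (\ref{b}), (\ref{c}) and (\ref{graded}). Write $H(e):\HH^jK_Y\to\HH^jK_{Y'}$ for the map on cohomology.

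\begin{lem}\label{glue}
The map $H(e)$ does not depend on the morphism $e:Y\to Y'$. The sheaves $\HH^jK_Y$ glue along these maps to a coherent sheaf on $X$.
\end{lem}

\begin{proof}
Consider first the diagonal $\delta:Y'\to Y'\times Y'$. In suitable linear coordinates it is the inclusion of $\{z_1=\dots=z_n=0\}$. Therefore
\[
\M_{Y'\times Y'\times A}=\M_{Y'\times A}[\partial_{z_1},\dots,\partial_{z_n}],
\]
where each $\partial_{z_l}$ has degree one for $F$ and, by (\ref{V}), degree zero for $V$. After summing over $p$, the complex $K_{Y'\times Y'}$ is thus the tensor product, over the base field, of $K_{Y'}$ with the Koszul complex of the variables $\partial_{z_l}$ on their polynomial ring. The inclusion of the base field into this Koszul complex is a quasi-isomorphism. So $H(\delta)$ is an isomorphism.

The two projections satisfy $pr_1\delta=pr_2\delta$, whence $H(pr_1)=H(pr_2)$. For any two morphisms $e_1,e_2:Y\to Y'$ we get
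\[
H(e_1)=H(pr_1)\circ H((e_1,e_2))=H(pr_2)\circ H((e_1,e_2))=H(e_2).
\]
Near a common point, any two charts admit morphisms in both directions, obtained by extending the coordinate functions from $U$. By the independence just proved, the resulting maps $H(e)$ agree on overlaps, are mutually inverse, and satisfy the cocycle condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Both sides of (\ref{formula}) are additive, so by the weight filtration we may take $\M$ pure. Then (s2), and hence (\ref{S}), holds for each $\M_{Y\times A}$ by the definition of a Hodge module \cite[3.2.1, 5.1.6]{Sa1}. In the algebraic context $F$ and $V$ are defined over $k$, and this equality of coherent subsheaves descends from the associated complex manifold by faithful flatness.

Cover $X$ by finitely many charts, after shrinking in the analytic context, and use one index set for $V$ in all of them. In each chart we have the exact sequences (\ref{a}), (\ref{b}), (\ref{c}), and those of the finite filtration $V$ on $V_{<0}C_p/V_{<-1}C_p$. They are natural for morphisms of charts. By Lemma \ref{glue}, their long exact cohomology sequences glue to exact sequences of coherent sheaves on $X$, in which $t$ becomes multiplication by $f$. The identification (\ref{graded}) glues in the same way.

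Let $[K]$ now denote the alternating sum of the glued cohomology sheaves. Then $[\gr^F_p\DR(\M)]=[C_p]-[C_{p-1}]$ in $G_0(X)$, and Lemma \ref{K} gives
\[
i^![C_p]=i^![V_{<0}C_p]=[V_{<0}C_p/V_{<-1}C_p]=[\gr^F_{p+1}\DR(\Psi^H_f\M)]
\]
in $G_0(X_0)$. Hence (\ref{coeff}) holds with $\Psi^H_f$ in place of $\Psi_t$. Multiplying by $(-y)^{-p}$ and summing over $p$ gives the first equality in (\ref{formula}). The second holds because the shift $[1]$ changes the sign of a class.
\end{proof}

\begin{thebibliography}{MSS2}

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010), 1--55.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{On the De Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975), 5--99.

\bibitem[MS]{MS} L. Maxim, J. Sch\"urmann, \emph{Characteristic classes of mixed Hodge modules and applications}, arXiv:1307.5152.

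\bibitem[MSS1]{MSS1} L. Maxim, M. Saito, J. Sch\"urmann, \emph{Hirzebruch-Milnor classes of complete intersections}, Adv. Math. 241 (2013), 220--245, arXiv:1205.6447.

\bibitem[MSS2]{MSS2} L. Maxim, M. Saito, J. Sch\"urmann, \emph{Spectral Hirzebruch-Milnor classes of singular hypersurfaces}, arXiv:1606.02218.

\bibitem[Sa1]{Sa1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem[Sa2]{Sa2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem[Sa3]{Sa3} M. Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000), 283--331.

\bibitem[Sa4]{Sa4} M. Saito, \emph{Arithmetic mixed sheaves}, Invent. Math. 144 (2001), 533--569.

\bibitem[Sch]{Sch} J. Sch\"urmann, \emph{Specialization of motivic Hodge-Chern classes}, arXiv:0909.3478.

\bibitem[V1]{V1} J.-L. Verdier, \emph{Le th\'eor\`eme de Riemann-Roch pour les intersections compl\`etes}, Ast\'erisque 36--37 (1976), 189--228.

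\bibitem[V2]{V2} J.-L. Verdier, \emph{Sp\'ecialisation des classes de Chern}, Ast\'erisque 82--83 (1981), 149--159.

\end{thebibliography}

\end{document}
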